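# A short proof of the square-root bound for DAG visits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilardi and De Stefani proved that every DAG with $n$ vertices and out-degree at most $d$ has a singleton visit whose boundary never exceeds $4(\sqrt2+1)\sqrt{dn}\approx 9.66\sqrt{dn}$. We give a proof of under a page that splits the graph into four explicit pieces. It yields the constant $8$, with $n$ replaced by the largest number of vertices reachable from one vertex. A small change lowers the constant to $5$. An appendix gives short proofs of their topological bound and their I/O bound.

## 1. Introduction

Let $G=(V,E)$ be a finite directed acyclic graph (DAG). A *source* is a vertex with no predecessor. A vertex $u$ *reaches* $v$ if there is a directed path from $u$ to $v$; in particular, $u$ reaches itself. The *boundary* of $S\subseteq V$ is
$$\partial S=\{v\in V\setminus S:\ v\text{ has a predecessor in }S\}.$$

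A *visit* is an ordering of $V$ in which every non-source comes after at least one of its predecessors. Its *cost* is the maximum of $|\partial S|$ over its prefixes $S$. Let $b(G)$ be the minimum cost of a visit. This is the singleton boundary complexity $b_{r^{(sin)}}(G)$ of Bilardi and De Stefani [1].

**Known results.** The quantity $b(G)$ is a lower bound on the pebbling number of the reverse of $G$. This is the marking-rule method of Bilardi, Pietracaprina and D'Alberto [2], recast in terms of visits in [1, 3]. The first main theorem of [1] determines the limit of that method.

> **Theorem** ([1, §4.3–4.4]). If $G$ has $n$ vertices and out-degree at most $d$, then $b(G)\le 4(\sqrt2+1)\sqrt{dn}$.

Pyramids show that the order of magnitude is optimal. I know of no simpler proof than the one in [1], and of no better proved constant. (The introduction of [1] quotes the constant $4$, but the theorem stated and proved there is the one above. The constant $4$ is not claimed here.)

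**What is new.** We give a simpler, self-contained proof of the following stronger statement.

> **Theorem 1.** Let $G$ be a DAG of out-degree at most $d$ in which every vertex reaches at most $n$ vertices. Then $b(G)\le 8\sqrt{dn}$.

The proof in [1] first develops a notion of "enabled reach". It then classifies breadth-first levels by a size threshold and cuts the whole graph into blocks. Each block is visited by one of three constructions, depending on its size and on how many descendants its inputs have. Finally, the threshold is optimized.

We keep three ideas from [1]: reduce to one source, cut at small breadth-first levels, and take a short path to the last vertex that reaches half of the graph. Three changes make the rest unnecessary.

1. **We choose just two balls, one on each side of the median level.** A single pigeonhole step replaces the threshold and the block decomposition. Cutting on both sides of the median is an idea of Lipton and Tarjan [4], and the pigeonhole step is Baker's shifting argument [5].
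2. **We choose the target vertex in the larger ball, instead of in a block.** The source reaches this whole ball, so a target always exists. The three cases disappear.
3. **The induction hypothesis bounds reachable sets instead of the whole graph.** The proper descendants of the target then form a single piece, however many there are. They need no separate construction.

Section 2 contains the entire proof and uses no outside result.

## 2. The proof

Call $S\subseteq V$ *rooted* if each of its vertices is a source of $G$ or has a predecessor in $S$.

**Lemma 2.** Let $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_k=V$ be rooted sets whose boundaries all lie in a set $Z$. Call the induced graphs $G_j=G[S_j\setminus S_{j-1}]$ the *pieces*. Then
$$b(G)\le |Z|+\max_j b(G_j).$$

*Proof.* Concatenate optimal visits of $G_1,\dots,G_k$. This is a visit of $G$, because a source of $G_j$ is either a source of $G$ or has a predecessor in $S_{j-1}$.

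While $G_j$ is being visited, consider an edge $u\to v$ with $u$ visited and $v$ unvisited. If $u\in S_{j-1}$ or $v\notin S_j$, then $v\in\partial S_{j-1}\cup\partial S_j\subseteq Z$. Otherwise the edge lies in $G_j$, so $v$ is in the current boundary of the visit of $G_j$. ∎

*Proof of Theorem 1.* We use induction on $|V|$, allowing $n$ to be any positive real number. Edgeless graphs have $b(G)=0$, so assume that $G$ has an edge and hence $d\ge1$.

If $G$ has several sources, let $S$ be the set reached by one of them. Apply Lemma 2 to $\emptyset\subset S\subset V$ with $Z=\emptyset$, and use induction. We may therefore assume that $G$ has a single source $s$. Since $s$ reaches every vertex, we may take $n=|V|$. Since $b(G)\le n$, we may also assume $n>64d$. Put $\ell=\lceil\sqrt{n/d}\,\rceil$, so that $\ell\le n/2$.

**Two balls.** For $i\in\mathbb Z$, let $B_i$ be the set of vertices at directed distance less than $i$ from $s$. The vertices of $\partial B_i$ have distance exactly $i$. Let $m$ be the largest integer with $|B_m|\le n/2$. The $\ell$ sets
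$$\partial B_i\cup\partial B_{i+\ell}\qquad(m-\ell<i\le m)$$
are pairwise disjoint. So for one of these indices $i$, the balls $A=B_i$ and $B=B_{i+\ell}$ satisfy
$$|A|\le n/2<|B|,\qquad |\partial A\cup\partial B|\le n/\ell .$$

**One path.** Let $y$ be the last vertex, in a topological order of $G[B]$, that reaches more than $n/2$ vertices within $G[B]$. It exists because $s$ reaches all of $B$ within $G[B]$. Let $D$ be the set that $y$ reaches within $G[B]$. Then $|D|>n/2$ and $\partial D\subseteq\partial B$.

Let $P$ be the vertex set of a shortest path from $s$ to $y$. The vertices of $P\setminus A$ have distinct distances in $[i,i+\ell)$, so $|P\setminus A|\le\ell$.

**Four pieces.** Apply Lemma 2 to
$$\emptyset\ \subseteq\ A\ \subseteq\ A\cup P\ \subseteq\ A\cup P\cup D\ \subseteq\ V .$$
These sets are rooted, since each is a union of paths starting at $s$. Their boundaries lie in $Z=\partial A\cup\partial B\cup\partial(P\setminus A)$, and
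$$|Z|\le n/\ell+d\ell\le 2\sqrt{dn}+d .$$

The first, second and fourth pieces have at most $n/2$ vertices. The third lies in $D\setminus\{y\}$, where no vertex reaches more than $n/2$ vertices, by the choice of $y$. So the induction hypothesis applies to all four pieces with $n/2$ in place of $n$. Since $d<\sqrt{dn}/8$,
$$b(G)\le 2\sqrt{dn}+d+8\sqrt{dn/2}<\Big(2+\tfrac18+4\sqrt2\Big)\sqrt{dn}<8\sqrt{dn}.\qquad∎$$

## 3. Two complements

### The constant 5

Only vertices that reach more than half of the graph can lie on $P$. Measuring distance on these vertices alone makes the cuts smaller.

**Proposition 3.** Theorem 1 holds with $5$ in place of $8$.

*Proof.* Run the same induction, now assuming $n=|V|>25d$. Let $H$ be the set of vertices that reach more than $n/2$ vertices of $G$. It contains $s$ and excludes the last $\lfloor n/2\rfloor$ vertices of a topological order, so $|H|\le(n+1)/2$.

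Redefine $B_i$ as the union of all paths that start at $s$ and contain at most $i$ vertices of $H$. Then
$$\partial B_i\subseteq H\cap(B_{i+1}\setminus B_i),$$
so the pigeonhole step gives $|\partial A\cup\partial B|\le (n+1)/(2\ell)$.

Every path ending in $H$ lies entirely in $H$. Hence a vertex of $H$ still belongs to $B_i$ exactly when its distance from $s$ is less than $i$. Since $y\in H$, we have $P\subseteq H$, and so $|P\setminus A|\le\ell$ as before.

Take $\ell$ to be an integer nearest to $x=\sqrt{n/(2d)}>3.5$. Then $4\le\ell\le n/2$, and
$$|Z|\le\frac{n+1}{2\ell}+d\ell=2dx+\frac{d(\ell-x)^2}{\ell}+\frac1{2\ell}\le\sqrt{2dn}+\frac{3d}{16}.$$
The four pieces are handled as before. Since $d<\sqrt{dn}/5$,
$$b(G)<\Big(\sqrt2+\tfrac3{80}+\tfrac5{\sqrt2}\Big)\sqrt{dn}<5\sqrt{dn}.\qquad∎$$

### Tightness

For the pyramids of [1, §3.1], a telescoping sum can replace the disjoint-paths argument. Fix $d\ge2$ and $h\ge1$. For $0\le i\le h$, row $i$ consists of the vertices $(i,j)$ with $0\le j\le(d-1)i$. For $i<h$, the successors of $(i,j)$ are $(i+1,j),\dots,(i+1,j+d-1)$.

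Stop any visit just before it first enters row $h$. Let $a_i$ be the number of visited vertices in row $i$. Then $a_0=1$, $a_h=0$, and $a_i\ge1$ for $i<h$. For $i<h$, the visited vertices of row $i$ have at least $a_i+d-1$ successors. So the boundary has size at least
$$\sum_{i=0}^{h-1}(a_i+d-1-a_{i+1})=(d-1)h+1 .$$
The graph has $n=(h+1)\big(1+(d-1)h/2\big)$ vertices, so $b(G)\ge\sqrt{(d-1)n}$.

## Appendix. The other two main results of [1]

The arguments below use the ideas of [1] in shorter form. They are independent of Sections 2 and 3.

### A. The topological rule

Call an unvisited vertex *ready* if all its predecessors have been visited. Let $b_{\rm top}(G)$ be the minimum, over topological orders, of the largest number of non-sources that are ready at one time.

**Theorem 4** ([1, §4.5]). If $G$ has $n\ge1$ vertices and out-degree at most $d$, then $b_{\rm top}(G)\le\varphi(n)$. Here $\varphi(n)=1+(d-1)\log_d n$ for $d\ge2$, and $\varphi(n)=1$ for $d=1$.

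*Proof.* We show by induction on $n$ that the bound holds even if a set $R$ of at most $d$ *marked* sources is also counted, each until it is visited. The case $n=1$ is clear.

If $|R|\le1$, visit a source, choosing the marked one if there is one. Mark the at most $d$ vertices that become ready, and apply induction to the remaining graph.

If $|R|=k\ge2$, then for $v\in R$ let $W_v$ be the set of vertices reached by $v$ and by no other source. These sets are disjoint, so some $W_v$ has at most $n/k$ vertices. It contains all predecessors of its vertices, while every non-source outside it has a predecessor outside it. We can therefore visit $W_v$ first, and no outside vertex becomes ready as a result.

By induction, with $v$ marked, the count during this phase is at most
$$k-1+\varphi(n/k)\le\varphi(n).$$
The inequality holds because $\log_d k\ge(k-1)/(d-1)$ for $1\le k\le d$, by concavity. Finish by induction on $G-W_v$, with $R\setminus\{v\}$ marked. ∎

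### B. The visit-partition bound

We use the two-level memory model of Hong and Kung [6]. Let $I$ and $O$ be the sets of sources and sinks of $G$, and assume they are disjoint. (An edgeless graph, which needs no I/O, shows why this convention is needed.)

A computation starts with an empty cache of capacity $M$ and with exactly $I$ in slow memory. It ends with $O$ in slow memory. Each step reads a value into the cache, writes a cached value to slow memory, discards a value, or computes into the cache a non-source whose predecessors are all cached.

A *rule* $r$ for the reverse DAG assigns to each vertex $v$ a nonempty family $r(v)$ of sets of successors of $v$ in $G$. An *$r$-visit* is an ordering of $V$ in which each $v$ comes after all members of some $Q\in r(v)$. For a partition of an $r$-visit into nonempty consecutive segments $U_1,\dots,U_k$, define:

- $E_j$, the set of $v\in U_j$ such that $v\in O$ or some nonempty $Q\in r(v)$ lies in $U_1\cup\dots\cup U_{j-1}$;
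- $p_j$, the least size of a vertex set meeting every path of $G$ from $I$ to $U_j$;
- $\mathcal W=\sum_j\max\{0,|E_j|-M\}$ and $\mathcal R=\sum_j\max\{0,p_j-M\}$.

**Theorem 5** ([1, §5.2]). For every computation and every rule $r$, there is an $r$-visit with the following property. For each of its segment partitions, the computation makes at least $\mathcal W$ writes and at least $\max\{\mathcal R,\ \mathcal W+|I|-|O|\}$ reads.

Maximizing over partitions and minimizing over visits gives the write, read and total I/O bounds of [1].

*Proof.* A step *produces* $v$ if it computes $v$, or if it reads $v$ and $v\in I$. A vertex first enters the cache by being produced. Every sink must be computed, so every vertex is produced.

In reverse topological order, define
$$e(v)=\max_{Q\in r(v)}\ \min_{u\in Q}\tau(u),\qquad \tau(v)=\text{the last step before }e(v)\text{ that produces }v,$$
where $\min\emptyset=\infty$. The step $\tau(v)$ exists, because either $e(v)=\infty$ or step $e(v)$ computes a successor of $v$. Listing the vertices by decreasing $\tau$ gives an $r$-visit.

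Fix a segment partition. Let $t_j=\min_{v\in U_j}\tau(v)$, and let $C_j$ be the cache contents just before step $t_j$. Put $t_0=\infty$ and $C_0=\emptyset$.

The set $F=\bigcup_j(E_j\setminus C_{j-1})$ has at least $\mathcal W$ vertices. Take $v\in F\setminus O$, say $v\in E_j$ with witness $Q$, and let $t=\min_{u\in Q}\tau(u)$. Then
$$\tau(v)<t_{j-1}\le t\le e(v),$$
and step $t$ needs $v$ in the cache. Since $v\notin C_{j-1}$, it enters the cache during $[t_{j-1},t)$. By the choice of $\tau(v)$, that step does not produce $v$. Hence $v\notin I$ and the step reads $v$, so $v$ was also written.

In addition, every sink is written and every source is read. This gives at least $|F|\ge\mathcal W$ writes and at least $|F\setminus O|+|I|\ge\mathcal W+|I|-|O|$ reads.

Finally, let $Y_j$ consist of $C_j$ and the vertices read during $[t_j,t_{j-1})$. Any vertex cached during this interval lies in $Y_j$ or is computed in the interval from cached predecessors. By induction on time, $Y_j$ meets every path from $I$ to such a vertex. This covers all of $U_j$, so $|Y_j|\ge p_j$ and the interval contains at least $p_j-M$ reads. The intervals are disjoint, so there are at least $\mathcal R$ reads in total. ∎
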